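\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, url}
\usepackage{hyperref}

\title[Linear complexity and normality]{Numbers of linear complexity that are normal to every independent base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal numbers, subword complexity, Cassels--Schmidt theorem, Sturmian words}
\subjclass[2020]{Primary: 11K16; Secondary: 11J87, 68R15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract}
We construct a sequence $x_1x_2x_3\dots$ of zeros and ones, with at most $26n$ distinct strings of each length $n$, such that
\[
\sum_{j\ge 1} x_j b^{-j}
\]
is normal to base $r$ whenever $b$ and $r$ are multiplicatively independent. Linear growth is the least possible. The case $b=2$ answers a question of Becher and Lew Deveali.
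\end{abstract}

\maketitle

\section{Introduction}

A real number $\xi$ is normal to the integer base $r\ge2$ if each of the $r^k$ strings of $k$ digits has frequency $r^{-k}$ in its base $r$ expansion, for every $k$. By Weyl's criterion, this is the same as asking that
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}e^{2\pi i hr^n\xi}=0\qquad\text{for every integer } h\ge1.
\]

Borel \cite{Borel} proved that almost every number is normal to every base. Two bases with a common power have the same normal numbers. Bases without a common power are called multiplicatively independent, and Cassels \cite{Cassels} and Schmidt \cite{Schmidt} discovered that a number can fail to be normal to base $b$ while being normal to all bases independent of $b$. For instance, a random point of the middle-third Cantor set is normal to every base that is not a power of $3$. By work of Host \cite{Host}, Lindenstrauss \cite{Lind}, and Hochman and Shmerkin \cite{HS}, the same holds whenever the base $b$ digits are drawn from an ergodic process of positive entropy.

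It is natural to ask how far from normal the base $b$ expansion of such a number can be. The usual measure is the complexity $p_x(n)$ of the digit sequence $x$, which counts the distinct strings of length $n$ occurring in $x$. In the examples just mentioned it grows exponentially. At the other extreme, Morse and Hedlund \cite{MH} showed that
\begin{equation}\label{eq:MH}
p_x(n)\ge n+1
\end{equation}
for the digits of any irrational number. Sequences attaining this bound for all $n$ are called Sturmian.

A conjecture of Furstenberg \cite{Furst} predicts that an irrational number of subexponential complexity in one base contains every string in each independent base. Results about all such numbers are much weaker: Bugeaud and Kim \cite{BK} proved that the sum of the two complexities exceeds $2n$ by a quantity tending to infinity. Hochman \cite{Hochman} has recently shown that every string does occur for typical points of a non-atomic invariant measure of zero entropy.

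The work closest to ours is that of Becher and Lew Deveali \cite{BL}. By placing random binary digits on a sparse set of positions, they obtained numbers of very low binary complexity that are normal to every odd base. They also showed that such a construction can fail in every even base. Cantor sets of dimension zero containing numbers normal to all independent bases are studied in \cite{ZD}. Becher and Lew Deveali asked whether a number whose binary complexity is at most linear can be normal to every base independent of $2$. We show that it can.

\begin{thm}\label{thm:two}
There is a real number whose binary expansion contains at most $26n$ distinct strings of each length $n$ and which is normal to every base that is not a power of $2$.
\end{thm}

In fact a single sequence of digits serves for all bases at once. For a sequence $x$ of zeros and ones, write
\[
[x]_b=\sum_{j\ge1}x_jb^{-j}.
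\]

\begin{thm}\label{thm:main}
There are uncountably many $x\in\{0,1\}^{\mathbb N}$ such that $p_x(n)\le 26n$ for all $n\ge1$, and $[x]_b$ is normal to base $r$ for every pair of multiplicatively independent integers $b,r\ge2$.
\end{thm}

The order of growth is best possible by \eqref{eq:MH}. So is the set of bases, since a number normal to a base dependent on $b$ has complexity $b^n$ in base $b$. We have not tried to optimize the constant $26$. A second question in \cite{BL}, whether a Sturmian number in base $2$ can be normal to some odd base, is not answered here.

Call an independent pair $(b,r)$ \emph{absorbing} if every prime factor of $b$ divides $r$. These pairs are the source of the difficulty. For any other pair, random digits near the start of $x$ affect $r^n[x]_b$ modulo $1$ for all $n$. For an absorbing pair, only digits whose positions are comparable to $n$ have any appreciable effect, and linear complexity leaves little room for independent choices there.

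We deal with this by repeating the random choices periodically. In Section \ref{sec:sums} we build random periodic sequences of linear complexity, out of pieces of Sturmian words, for which the relevant exponential sums are small. In Section \ref{sec:proof} we superimpose these, as for a Toeplitz sequence \cite{JK}, switching each one on after a long delay, as in Stoneham's construction \cite{Stoneham}. This handles the absorbing pairs. We then add sparse random digits to handle the other pairs. Their density is itself chosen at random, which lets us keep the normality already obtained.

\section{Estimates for exponential sums}\label{sec:sums}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. A \emph{triple} $(b,r,h)$ consists of multiplicatively independent integers $b,r\ge2$ and an integer $h\ge1$. Implied constants may depend on the triple. Put
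\[
W_N(\alpha)=\frac1N\sum_{n\le N}e(r^n\alpha).
\]
If $\alpha$ is a random real number, then taking expectations in van der Corput's inequality gives, for integers $1\le H\le N$,
\begin{equation}\label{eq:vdc}
\E|W_N(\alpha)|^2\le \frac1H+O\Big(\frac HN\Big)+\max_{1\le d\le H}\big|\E W_N((r^d-1)\alpha)\big|.
\end{equation}

We will twice use the following observation. Let $B\ge2$ be an integer, let $0<\eta\le1/(2B)$, and let $z_j\in\R/\Z$ satisfy $z_{j-1}=Bz_j$ on a finite interval of indices. If exactly $R$ of the terms have $\|z_j\|\ge\eta$, then
\begin{equation}\label{eq:geom}
\sum_{j:\,\|z_j\|<\eta}\|z_j\|\le2\eta(R+1).
\end{equation}
Indeed, the remaining indices form at most $R+1$ intervals, and on each of them $\|z_j\|$ is a geometric progression with ratio $1/B$.

Fix $b$ and $q$. For an integer $m$, define
\[
z_j(m)=\frac{mb^{q-j}}{b^q-1}\in\R/\Z\qquad(1\le j\le q),
\]
and extend this to $j\in\Z$ with period $q$. Then $z_{j-1}(m)=bz_j(m)$ for all $j$, and any sequence $y$ of zeros and ones with period $q$ satisfies
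\begin{equation}\label{eq:phase}
m[y]_b\equiv\sum_{j\bmod q}y_jz_j(m)\pmod 1.
\end{equation}
Call $j$ \emph{active} for $m$ if $\|z_j(m)\|\ge1/(2b)$. For $0<\delta<1$, let $U_\delta(m)$ be the proportion of integers $f$ modulo $q$ for which $[f,f+\delta q]$ contains an active index. If $b^q-1\nmid m$ then active indices exist, and we let $\ell(m)<q$ be the largest number of consecutive inactive ones. All of this notation depends on $b$ and $q$.

Our first goal is a lower bound for $U_\delta(hr^n)$ that does not depend on $\delta$. It rests on the following consequence of the Subspace Theorem.

\begin{thm}[{Evertse \cite[Corollary 1]{Evertse}}]\label{thm:evertse}
Fix a finite set $S$ of primes and an integer $k\ge2$. Consider tuples $(X_1,\dots,X_k)$ of nonzero integers with greatest common divisor $1$, with sum zero, and with no vanishing proper nonempty subsum. For only finitely many of them is the product of the prime-to-$S$ parts of the $|X_i|$ at most $(\max_i|X_i|)^{1/2}$.
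\end{thm}

The next lemma is in the spirit of the theorem of Senge and Straus \cite{SS} on digits in two bases.

\begin{lem}\label{lem:tworows}
Let $b,r$ be multiplicatively independent. There is a constant $C=C(b,r)$ with the following property. Let $u,\delta\in(0,1)$, and let $q$ be sufficiently large in terms of $b,r,u,\delta$. If $b^q-1\nmid m$ and the integer $t\ge1$ satisfies
\[
r^t<b^{\ell(m)},\qquad U_\delta(m)<u,\qquad U_\delta(r^tm)<u,
\]
then $t\le Cuq$.
\end{lem}

\begin{proof}
Let $j$ be the last index of a run of $\ell(m)$ inactive indices, so that $\|z_j(m)\|\le b^{-\ell(m)}/2$. Let $\zeta_i\in[-\frac12,\frac12)$ represent $z_{j-i}(m)$. Then $X=(b^q-1)\zeta_0$ is a nonzero integer. The integers $d_i=b\zeta_i-\zeta_{i+1}$ satisfy $|d_i|\le(b+1)/2$ and vanish unless $j-i$ is active. Since $\zeta_q=\zeta_0$, telescoping gives
\[
X=\sum_{0\le i<q}d_ib^{q-1-i}.
\]

Split the range of $i$ into blocks of length $D=\lfloor\delta q\rfloor+1$, the last possibly shorter. Suppose that $s$ of the blocks contain an $i$ with $j-i$ active. Each active index lies in $D$ of the intervals $[f,f+\delta q]$, and each such interval meets at most three blocks modulo $q$. Hence $sD\le3uq$, and in particular $s\le 3/\delta$. Grouping the digits by blocks and discarding zero terms, we obtain
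\[
X=\sum_aX_ab^{e_a},\qquad 1\le|X_a|\le b^{2D},\qquad \prod_a|X_a|\le b^{6uq},
\]
with at most $3/\delta$ terms.

Because $|r^t\zeta_0|<1/2$, the same procedure applied to $r^tm$, with the same $j$, expands the integer $r^tX$. Thus
\[
\sum_a r^tX_ab^{e_a}-\sum_{a}X'_ab^{e'_a}=0,
\]
where the second sum obeys the same bounds. Partition the terms into minimal vanishing subsums. As $X\ne0$, one of these involves terms from both sums. Divide it by the greatest common divisor of its terms, and apply Theorem \ref{thm:evertse} with $S$ the set of primes dividing $br$. The product of the prime-to-$S$ parts is at most $b^{12uq}$, so for large $q$ every term has absolute value at most $b^{24uq}$.

Taking the ratio of a term from each sum, we find an integer $k$ such that the numerator and denominator of $\omega=r^tb^k$ are at most $b^{36uq}$. Choose primes $p,p'$ with $\ord_p(r)\ord_{p'}(b)\ne\ord_{p'}(r)\ord_p(b)$. Solving for $t$ gives $t\ll|\ord_p\omega|+|\ord_{p'}\omega|\ll uq$.
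\end{proof}

The sets of $n$ in the next lemma are eventually periodic, so they have natural densities.

\begin{lem}\label{lem:spread}
There is an infinite set $\mathcal Q$ of factorials with the following property. For every triple $(b,r,h)$ and every $\epsilon>0$ there is $u>0$ such that, for each $\delta\in(0,1)$ and all sufficiently large $q\in\mathcal Q$, the set
\[
\{n\ge1: U_\delta(hr^n)<u\}
\]
has density at most $\epsilon$.
\end{lem}

\begin{proof}
For a fixed prime $p$, the $p$-part of $b^q-1$ is $O_p(q)$. So for large $q$, the integer $b^q-1$ divides none of the numbers $hr^n$. The values $\ell(hr^n)/q$ then have a distribution on $[0,1]$ with respect to natural density. By a diagonal argument, choose $\mathcal Q$ so that for every triple these distributions converge weakly along $\mathcal Q$.

Fix a triple, call the limit $\lambda$, and choose $\kappa>0$ with $\lambda((0,\kappa])<\epsilon/2$. We take $u<1$ and separate the integers $n$ into three classes. If $\ell(hr^n)<\delta q$, then $U_\delta(hr^n)=1$. Those $n$ with $\delta q\le\ell(hr^n)\le\kappa q$ have density less than $\epsilon/2$ for large $q\in\mathcal Q$, since $[\delta,\kappa]$ is closed.

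There remain the $n$ with $\ell(hr^n)>\kappa q$ and $U_\delta(hr^n)<u$. Put $T=\lfloor\kappa q\log b/\log r\rfloor$. By Lemma \ref{lem:tworows}, two such $n$ that differ by at most $T$ differ by at most $Cuq$. Their density is therefore at most $(Cuq+1)/T$. This is less than $\epsilon/2$ for large $q$ if $u$ is small enough in terms of $b,r,\kappa,\epsilon$. The choice of $u$ does not involve $\delta$.
\end{proof}

Next we need a word of low complexity that detects an active index, wherever it lies and however many others there are. For real $\theta\in[0,1)$ and $\rho$, let
\[
s_j(\theta,\rho)=\lfloor j\theta+\rho\rfloor-\lfloor(j-1)\theta+\rho\rfloor\in\{0,1\}\qquad(j\in\Z).
\]
This sequence has at most $n+1$ strings of length $n$, because $s_1\dots s_n$ changes, as a function of $\rho$ modulo $1$, only at the points $-j\theta$ with $0\le j\le n$. The following is a circle-valued variant of Thorup's sampling lemma \cite{Thorup}, and the use of pairwise independence with a random threshold is his.

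\begin{lem}\label{lem:detect}
Let $B\ge2$ be an integer, and let $z_1,\dots,z_L\in\R/\Z$ satisfy $z_{j-1}=Bz_j$ and $\max_j\|z_j\|\ge1/(2B)$. If $\theta,\rho$ are independent and uniform on $[0,1)$, then
\[
\Pr\Bigg(\bigg\|\sum_{j=1}^Ls_j(\theta,\rho)z_j\bigg\|\ge\frac1{40B}\Bigg)\ge\frac1{112}.
\]
\end{lem}

\begin{proof}
Put $a_0=-z_1$, $a_L=z_L$, and $a_j=z_j-z_{j+1}$ for $0<j<L$. The sum in question is
\[
S(\rho)=\sum_{j=0}^La_j\lfloor j\theta+\rho\rfloor.
\]
Let $\eta=1/(10B)$ and $J=\{j:\|a_j\|\ge\eta\}$. Applying \eqref{eq:geom} to $a_1,\dots,a_{L-1}$ and treating the endpoints separately, we get $\sum_{j\notin J}\|a_j\|\le2\eta(|J|+2)$. Since $\sum_j\|a_j\|\ge\max_j\|z_j\|\ge5\eta$, the set $J$ is nonempty. The weights $c_j=\min(1,\|a_j\|/\eta)$ therefore have sum at most $3|J|+4\le7|J|$.

Set $\Delta=1/(28|J|)$, and let $I_j$ be the indicator of the event $\{j\theta+\rho\}\ge1-\Delta$. These indicators are pairwise independent with mean $\Delta$, and
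\[
S(\rho+\Delta)-S(\rho)=\sum_ja_jI_j.
\]
For $j\in J$, consider the event that $I_j=1$ and $\sum_{i\ne j}c_iI_i<1/2$. By Markov's inequality its probability is at least $\Delta(1-14|J|\Delta)=\Delta/2$. These events are disjoint, so their union has probability at least $1/56$. On the union, $\|S(\rho+\Delta)-S(\rho)\|\ge\eta/2$, so one of the two values has norm at least $\eta/4$. The two values have the same distribution, and the lemma follows.
\end{proof}

To accumulate many detections, we use many pieces of one Sturmian word. Their lengths grow geometrically, and they all begin in the same way and end in the same way. This keeps the complexity bounded independently of the number of pieces.

Suppose $2g\mid q$. A \emph{layer} of step $g$ and period $q$ is a $q$-periodic sequence $y\in\{0,1\}^{\Z}$, supported on the odd multiples of $g$, such that the sequence $w_t=y_{(2t-1)g}$ satisfies $p_w(n)\le8n$ for all $n$.

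\begin{lem}\label{lem:layer}
Let $g,K,q$ be positive integers with $2g\mid q$ and $q\ge2g\cdot4^{K+1}$, and put $\delta=4^{-K-1}$. There is a random layer $y$ of step $g$ and period $q$ such that
\[
|\E\, e(m[y]_b)|\le1-10^{-7}u
\]
whenever $b\ge2$, $m\in\Z$ and $u>0$ satisfy $U_\delta(m)\ge u$ and $K\ge10^{10}b^{4g}/u$.
\end{lem}

\begin{proof}
Put $M=q/(2g)$, $\Lambda_0=\lfloor\delta M\rfloor\ge1$, $\Lambda_i=4^i\Lambda_0$, and $\sigma=1/2000$. Choose independently and uniformly
\[
\theta,\rho,\rho'\in[0,1),\qquad a\in\Z/M\Z,\qquad \varepsilon_1,\dots,\varepsilon_K\in\{0,1\},
\]
and write $s_j=s_j(\theta,\rho)$ and $s'_j=s_j(\theta,\rho')$. Call an integer $L\in(\Lambda_i,2\Lambda_i]$ \emph{close} if $\|\rho'-\rho-L\theta\|\le\sigma/\Lambda_i$, and \emph{matched} if
\[
s_1\dots s_L=s'_{1-L}\dots s'_0.
\]
If exactly one $L$ in this range is close, and it is matched, put $L_i=L$. Otherwise put $L_i=0$.

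Define an $M$-periodic sequence $w$ by
\[
w_{a+\Lambda_i+t}=\varepsilon_is_t\qquad(1\le i\le K,\ 1\le t\le L_i),
\]
with zeros elsewhere. We refer to these $L_i$ positions as the $i$th piece. It lies in $(a+\Lambda_i,a+3\Lambda_i]$ and is followed by at least $\Lambda_i$ zeros, as $M\ge4\Lambda_K$. Let $y_{(2t-1)g}=w_t$, and let $y_j=0$ for other $j$.

We first check that $y$ is a layer. If $n>\Lambda_K$, then $p_w(n)\le M<8n$. Suppose $n\le\Lambda_K$. A window of length $n$ that meets a piece with $\Lambda_i<n$ starts in $(a-n,a+3n)$ modulo $M$, which gives at most $4n$ strings. Any other window meets at most one piece, and that piece is longer than $n$. So the window shows a string of $s$, or $0^{n-t}s_1\dots s_t$ with $0\le t<n$, or $s'_{1-t}\dots s'_00^{n-t}$ with $0<t<n$. There are at most $3n$ of these, so $p_w(n)\le8n$.

Now fix $b,m,u$. Put $B=b^{2g}$ and $Z_t=z_{(2t-1)g}(m)$, so that $Z_{t-1}=BZ_t$. By \eqref{eq:phase},
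\begin{equation}\label{eq:Si}
m[y]_b\equiv\sum_{i=1}^K\varepsilon_iS_i\pmod1,\qquad S_i=\sum_{t=1}^{L_i}s_tZ_{a+\Lambda_i+t}.
\end{equation}
Let $t(j)$ be the least $t$ with $(2t-1)g\ge j$. If $j$ is active, then $\|Z_{t(j)}\|\ge b^{-(2g-1)}/(2b)=1/(2B)$. If $j\in[f,f+\delta q]$, then $0\le t(j)-t(f)\le\delta M+1<\Lambda_1$. Moreover $t(f)$ is uniform modulo $M$ when $f$ is uniform modulo $q$. Hence for each $i$ we have, with probability at least $u$ over $a$,
\begin{equation}\label{eq:alive}
\max_{1\le t\le\Lambda_i}\|Z_{a+\Lambda_i+t}\|\ge1/(2B).
\end{equation}

Fix such an $a$, and let $L\in(\Lambda_i,2\Lambda_i]$. The event that $L$ is close has probability $2\sigma/\Lambda_i$. It is independent of $(\theta,\rho)$, and for distinct $L$ these events are pairwise independent. Conditionally on $L$ being close, we therefore have three estimates:
\begin{enumerate}
\item $\|\sum_{t\le L}s_tZ_{a+\Lambda_i+t}\|\ge1/(40B)$ with probability at least $1/112$, by \eqref{eq:alive} and Lemma \ref{lem:detect};
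\item another length in the range is close with probability at most $2\sigma$;
\item $L$ is unmatched with probability at most $6\sigma$, since this requires $\|j\theta+\rho\|\le\sigma/\Lambda_i$ for some $0\le j\le2\Lambda_i$.
\end{enumerate}
Summing over $L$ and averaging over $a$, we obtain
\[
\Pr\big(\|S_i\|\ge1/(40B)\big)\ge u\cdot2\sigma\Big(\frac1{112}-8\sigma\Big)\ge10^{-6}u.
\]

It follows that, with probability at least $10^{-6}u/2$, at least $10^{-6}uK/2$ indices $i$ have $\|S_i\|\ge1/(40B)$. On that event $\sum_i\|S_i\|^2\ge1$, by the hypothesis on $K$. Averaging \eqref{eq:Si} over the $\varepsilon_i$ first, we conclude that
\[
|\E\, e(m[y]_b)|\le\E\prod_i|\cos\pi S_i|\le\E\exp\Big(-\sum_i\|S_i\|^2\Big)\le1-10^{-7}u.\qedhere
\]
\end{proof}

A \emph{stack} is the sum of a nonempty finite list of layers in which the step of each layer is the period of the one before. Its step is that of its first layer, and its period is that of its last. The layers have disjoint supports, so a stack is again a sequence of zeros and ones.

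\begin{prop}\label{prop:stack}
Given $g\ge1$, $\epsilon>0$ and a finite set of triples, there is a random stack $Y$ of step $g$, whose layers have nonrandom steps and periods, such that each of the triples satisfies
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}|\E\, e(hr^n[Y]_b)|\le\epsilon.
\]
\end{prop}

\begin{proof}
Take $u\in(0,1)$ small enough for Lemma \ref{lem:spread} to apply to all the given triples with $\epsilon/4$ in place of $\epsilon$. Choose $H\ge1$ with $(1-10^{-7}u)^{H/2}\le\epsilon/2$. We construct $H$ independent layers by Lemma \ref{lem:layer}, starting with step $g_1=g$.

Given the step $g_l$, choose $K_l\ge10^{10}b^{4g_l}/u$ for all $b$ concerned, and put $\delta_l=4^{-K_l-1}$. Then choose $q_l\in\mathcal Q$ so large that Lemma \ref{lem:layer} applies and Lemma \ref{lem:spread} holds with $\delta=\delta_l$. This is possible because $u$ does not depend on $\delta$. Put $g_{l+1}=q_l$.

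For each triple, the expectation for the $l$th layer has modulus at most $1-10^{-7}u$ outside a set of $n$ of density at most $\epsilon/4$. The integers that are exceptional for more than $H/2$ layers have density at most $\epsilon/2$. For all other $n$, the product of the $H$ expectations has modulus at most $\epsilon/2$.
\end{proof}

For pairs that are not absorbing we need only a classical fact about complete sums; compare Korobov \cite{Korobov}.

\begin{lem}\label{lem:complete}
Let $(b,r,h)$ be a triple such that some prime factor of $b$ does not divide $r$. If $j$ is sufficiently large and $\gcd(a,b)=1$, then $W_N(ha/b^j)\ll b^j/N$ for all $N$.
\end{lem}

\begin{proof}
Let $b_1>1$ be the largest divisor of $b$ coprime to $r$. For $n\ge bj$, the fraction $hr^na/b^j$ has reduced denominator $D=b_1^j/\gcd(h,b_1^j)$. Fix $t_0$ with $r^{t_0}\equiv1\pmod{b_1^2}$. Then
\[
\ord_p(r^{t_0t}-1)=\ord_p(r^{t_0}-1)+\ord_p t
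\]
for every prime $p\mid b_1$. Fix one such $p$. For large $j$ we can choose $t\mid D$ so that $T=t_0t$ satisfies $r^T=1+cD/p$ with $c$ an integer not divisible by $p$. As $p^2\mid D$, we have $r^{lT}\equiv1+lcD/p\pmod D$. So for $n\ge bj$, the terms with indices $n,n+T,\dots,n+(p-1)T$ sum to zero. The whole sum is therefore at most $bj+pT\ll b^j$ in modulus.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $P_i=4^{2^i}$, so that $P_{i+1}=P_i^2$. We begin by constructing independent random stacks $Y_1,Y_2,\dots$, with periods $Q_k$, together with starting points $N_k$. Let $N_0=Q_0=1$.

Given $N_{k-1}$, take $Y_k$ from Proposition \ref{prop:stack}, with step $N_{k-1}$ and $\epsilon=k^{-10}$, for the triples $(b,r,h(r^d-1))$ with $b,r,h\le k$ and $1\le d\le k^{10}$. Then choose a multiple $N_k$ of $Q_k$ so large that
\begin{equation}\label{eq:Nk}
N_k\ge2P_{kQ_k}
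\end{equation}
and that, for the same $b,r,h,d$,
\begin{equation}\label{eq:Yk}
\frac1N\sum_{n\le N}\big|\E\, e(h(r^d-1)r^n[Y_k]_b)\big|\le2k^{-10}\qquad(N\ge N_k).
\end{equation}
The integers $N_k,Q_k$ are nonrandom, and $N_{k-1}\mid Q_k\mid N_k$. The stack $Y_k$ is supported on multiples of $N_{k-1}$ and vanishes on multiples of $Q_k$. We may therefore define $x^0\in\{0,1\}^{\mathbb N}$ by
\[
x^0_j=\sum_{k\ge1:\ N_k<j}(Y_k)_j.
\]

We claim that, almost surely, $[x^0]_b$ is normal to base $r$ for every absorbing pair. Fix such a pair and $h\ge1$, and write
\[
\beta_k=[Y_k]_b,\qquad \alpha_k=\beta_1+\dots+\beta_k,\qquad \xi=[x^0]_b=\sum_{k\ge1}b^{-N_k}\beta_k.
\]
Since $b\mid r^b$ and $r\le2^r$, we have
\begin{equation}\label{eq:absorb}
r^nb^{-j}\in\Z\quad(n\ge bj),\qquad r^nb^{-j}\le2^{-j/2}\quad(n\le j/(2r)).
\end{equation}
The difference $\beta_k-b^{-N_k}\beta_k$ is a multiple of $b^{-N_k}$. So for $n\ge bN_k$, the number $r^n\xi$ is congruent modulo $1$ to $r^n\beta_k$ plus a quantity independent of $Y_k$. The same is true of $r^n\alpha_k$. By \eqref{eq:Yk} and \eqref{eq:vdc} with $H=k^{10}$, we get, for large $k$,
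\begin{equation}\label{eq:second}
\E|W_N(h\xi)|^2+\E|W_N(h\alpha_k)|^2\ll k^{-10}\qquad(N\ge k^{20}N_k).
\end{equation}

Apply this with $k-1$ in place of $k$ at the points $N=\lceil jN_k/k^2\rceil$, $k\le j\le k^3$, as \eqref{eq:Nk} permits. The probability that $|W_N(h\xi)|>1/k$ at one of these points is $O(k^{-5})$. By the Borel--Cantelli lemma and interpolation between the points, almost surely
\begin{equation}\label{eq:junction}
W_N(h\xi)\ll1/k\qquad(N_k/k\le N\le kN_k)
\end{equation}
for all large $k$.

The sequence $e(hr^n\alpha_k)$ is eventually periodic, with preperiod and period at most $b^{Q_k}$, and $b^{Q_k}\le N_k$ for large $k$. Let $\mu_k$ be its mean value. Letting $N\to\infty$ in \eqref{eq:second} gives $\E|\mu_k|^2\ll k^{-10}$, so $\mu_k\to0$ almost surely. For $kN_k<n\le N_{k+1}/(k+1)$, \eqref{eq:absorb} gives $e(hr^n\xi)=e(hr^n\alpha_k)+o(1)$. Hence for $N$ in this same range,
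\[
|W_N(h\xi)|\le|W_{kN_k}(h\xi)|+|\mu_k|+O(N_k/N)+o(1)=o(1).
\]
Together with \eqref{eq:junction}, this proves the claim. From now on we fix stacks for which the claim holds, so that $x^0$ is no longer random.

\medskip

We next add a random cluster of ones in each interval $(P_i,2P_i)$, for large $i$. Let $k(i)$ be the largest $k$ with $N_k\le2P_i$, and put $D_i=Q_{k(i)}$. By \eqref{eq:Nk},
\begin{equation}\label{eq:Di}
D_i\le i/k(i)=o(i).
\end{equation}
For $2^{i-1}\le s<2^i$, define the \emph{slot}
\[
J_s=\{j:\ P_i+4^s<j\le P_i+2\cdot4^s,\ D_i\mid j\}.
\]
The sequence $x^0$ vanishes on each slot, and $|J_s|\ge\lfloor P_i^{1/2}/D_i\rfloor\ge P_i^{1/3}$ for large $i$.

Put $V=\lfloor i/2\rfloor$ and choose $v$ uniformly from $\{1,\dots,V\}$. Given $v$, occupy each slot independently with probability $2^{-v}$, and choose a uniformly random point from each occupied slot. The set $\Gamma_i$ of chosen points is the $i$th cluster. Write
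\[
\gamma_i=\sum_{j\in\Gamma_i}b^{-j},\qquad \phi_i(m)=\E\, e(m\gamma_i).
\]

The purpose of the random intensity $2^{-v}$ is to make $\phi_i(hr^n)$ close to a slowly varying function of $n$. Put $B=b^{D_i}$ and
\[
\psi(m)=\sum_s\frac1{|J_s|}\sum_{j\in J_s}\|mb^{-j}\|,\qquad
\psi_2(m)=\sum_s\frac1{|J_s|}\sum_{j\in J_s}\|mb^{-j}\|^2.
\]
Suppose that $R$ terms in a slot have $\|mb^{-j}\|\ge1/(2B)$. By \eqref{eq:geom} the sum of the norms over that slot is at most $R+1$, while the sum of their squares is at least $R/(4B^2)$. As $\sum_s1/|J_s|\le1$ for large $i$, it follows that $\psi\le4B^2\psi_2+1$.

Let $\Phi_v=\E(e(m\gamma_i)\mid v)$, which is a product over the slots. For $0\le\tau\le1/2$ we have $|1-\tau+\tau e(t)|\le1-4\tau\|t\|^2$. Consequently
\[
|\Phi_v-1|\le2\pi2^{-v}\psi(m),\qquad |\Phi_v|\le\exp\big(-2^{-v}(\psi(m)-1)/B^2\big).
\]
Let $F_i(m)$ be the proportion of $v\in\{1,\dots,V\}$ with $2^v\ge\psi(m)$. Use the first bound for these $v$ and the second for the others. With \eqref{eq:Di}, this gives
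\begin{equation}\label{eq:phiF}
|\phi_i(m)-F_i(m)|\ll\frac{1+\log B}{V}=o(1)\qquad(i\to\infty),
\end{equation}
uniformly in $m$. Since $\psi(rm)\le r\psi(m)$, we have $F_i(rm)\ge F_i(m)-O(1/i)$. As $F_i$ takes values in $[0,1]$, this one-sided bound implies
\begin{equation}\label{eq:variation}
\sum_{n<N}|F_i(hr^{n+1})-F_i(hr^n)|\ll1+N/i.
\end{equation}

Again let $(b,r)$ be absorbing and $\xi=[x^0]_b$. Normality of $\xi$ shows, on expanding the square, that for fixed $T$,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\bigg|\frac1T\sum_{0\le t<T}e(hr^{n+t}\xi)\bigg|^2=\frac1T.
\]
Averaging over the shifts $n\mapsto n+t$ and using \eqref{eq:phiF} and \eqref{eq:variation}, we deduce that
\[
|\E W_N(h(\xi+\gamma_i))|=\bigg|\frac1N\sum_{n\le N}e(hr^n\xi)\phi_i(hr^n)\bigg|\le T^{-1/2}+o(1)
\]
as $\min(i,N)\to\infty$. This holds for all $T$ and $h$, so \eqref{eq:vdc} gives
\begin{equation}\label{eq:harmless}
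\E|W_N(h(\xi+\gamma_i))|^2\to0\qquad\text{as }\min(i,N)\to\infty.
\end{equation}

For an integer $A\ge1$, let $G_i(A)$ be the event that at least $30$ slots are occupied and that
\begin{equation}\label{eq:good}
\bigg|\sum_{n\le N}e(hr^n(\xi+\gamma_i))\bigg|\le\frac{P_i}A\qquad(N\le AP_i)
\end{equation}
for all $b,r,h\le A$ with $(b,r)$ absorbing. For fixed $A$, we have $\Pr(G_i(A))\to1$. Indeed, given $v$, the number of occupied slots is binomial with mean at least $2^{i/2-1}$. Also, \eqref{eq:good} follows from the bound $P_i/(2A)$ at $O(A^2)$ equally spaced values of $N$, and that bound holds with probability tending to $1$ by \eqref{eq:harmless}.

We can thus choose $A_i\to\infty$ and $i_0$ so that $G_i=G_i(A_i)$ has probability at least $1/2$ for $i\ge i_0$. Choose the clusters $\Gamma_i$, $i\ge i_0$, independently, each conditioned on $G_i$. Let $x$ be obtained from $x^0$ by putting a one at every point of every cluster.

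\medskip

If $(b,r)$ is absorbing, then $[x]_b$ is normal to base $r$ for every such choice. To see this, note that the intervals $(P_i/(2r),2bP_i]$ are disjoint for large $i$. By \eqref{eq:absorb}, the term $e(hr^n[x]_b)$ equals $e(hr^n(\xi+\gamma_i))+o(1)$ when $n$ is in the $i$th interval, and $e(hr^n\xi)+o(1)$ when $n$ is in none of them. The normality of $\xi$ and \eqref{eq:good} now give
\[
\sum_{n\le N}e(hr^n[x]_b)=o(N)+\sum_{i:\ P_i\le2rN}o(P_i)=o(N).
\]

Now suppose that $(b,r)$ is not absorbing. Here we use early digits, as in \cite{Cassels,BL}. Given a large $N$, take the largest $i$ with $b^{4P_i}\le N$, so that $\log N\ll P_i^2$. Fix all clusters other than $\Gamma_i$.

Conditioning on $G_i$ at most doubles the expectation of a nonnegative variable. So it is enough to bound $\E|W_N(h[x]_b)|^2$ when a set of at least $30$ occupied slots is prescribed and their points are independent and uniform. Let $\gamma,\gamma'$ be two independent copies of the resulting $\gamma_i$. By the Cauchy--Schwarz inequality,
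\[
\E|W_N(h[x]_b)|^2\le\frac1{N^2}\sum_{n,n'\le N}\big|\E\, e(h(r^n-r^{n'})\gamma)\big|
\le\big(\E|W_N(h(\gamma-\gamma'))|^2\big)^{1/2}.
\]
The two clusters coincide with probability at most $P_i^{-10}$. Otherwise $\gamma-\gamma'=a/b^j$ with $a\equiv\pm1\pmod b$ and $P_i<j<2P_i$, and Lemma \ref{lem:complete} gives $W_N(h(\gamma-\gamma'))\ll N^{-1/2}$. Therefore
\[
\E|W_N(h[x]_b)|^2\ll P_i^{-5}+N^{-1/2}\ll(\log N)^{-2}.
\]

We conclude as in Davenport, Erd\H{o}s and LeVeque \cite{DEL}. The bound is summable along $N=\lceil\exp(l^{2/3})\rceil$, $l\ge1$, and the ratio of consecutive values of $N$ tends to $1$. Hence $W_N(h[x]_b)\to0$ almost surely.

There are countably many triples, so almost every $x$ has all the required normality properties. Each value of $\Gamma_i$ has conditional probability at most $2P_i^{-10}$. The law of $x$ therefore has no atoms, and there are uncountably many such $x$.

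\medskip

It remains to bound the complexity. List the layers of all the stacks in order as $y^{(1)},y^{(2)},\dots$, with steps $g_l$ and periods $q_l$. Then $g_1=1$ and $2g_l\mid q_l\mid g_{l+1}$. Given $n\ge1$, take $l$ with $g_l\le n<g_{l+1}$, and let $Y_k$ be the stack containing $y^{(l)}$. In particular $N_{k-1}\le n$. We count the strings shown by windows of $n$ consecutive positions. We will use the fact that, for every $k'$, a cluster point greater than $N_{k'}$ is a multiple of $Q_{k'}$.

Suppose first that a window contains two cluster points $j<j'$, with $j$ in the slot $J_s$ of the $i$th cluster. If $j'$ belongs to a later cluster, then $n>j'-j>2P_i>j$. If it belongs to the same cluster, then
\[
n>j'-j>2\cdot4^s\ge\max(j-P_i,P_{i-1}).
\]
So either $j<2n$, or else $j\in(P_i,P_i+n)$ for the unique $i$ with $P_{i-1}<n\le P_i$. There are at most $4n$ such windows. We set these aside, along with the at most $3n$ windows that start at or before $N_{k-1}$ or contain $N_k$ or $N_{k+1}$.

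A remaining window that lies before $N_k$ shows the sequence $Y_1+\dots+Y_{k-1}$, which has period $Q_{k-1}\le n$, with at most one extra one at a multiple of $Q_{k-1}$. The place of an extra one in the window determines the whole string. These windows contribute at most $2n$ strings.

A remaining window that lies after $N_k$ shows the sequence $y^{(1)}+\dots+y^{(l)}$, which has period $q_l$, with extra ones at multiples of $q_l$. There is at most one extra one. Indeed, if the window lies after $N_{k+1}$, or if $y^{(l)}$ is not the last layer of $Y_k$, then every extra one is at a multiple of $g_{l+1}>n$. In the other case, only cluster points can occur as extra ones. As before, the windows with an extra one contribute at most $n$ strings.

Finally, a string of $y^{(1)}+\dots+y^{(l)}$ is determined by its starting position modulo $2g_l$ and by the values of $y^{(l)}$ at $\lceil n/(2g_l)\rceil\le n/g_l$ consecutive odd multiples of $g_l$. By the definition of a layer, there are at most $2g_l\cdot8n/g_l=16n$ such strings. Altogether,
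\[
p_x(n)\le4n+3n+2n+n+16n=26n.
\]
This proves Theorem \ref{thm:main}, and the case $b=2$ is Theorem \ref{thm:two}. \qed

\end{document}
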